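\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem*{DEF}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\zM}{\mathcal M}

\begin{document}
\title{The chromatic number of $K_r$-free graphs with no clique immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a triangle-free graph with no strong immersion of $K_t$ has chromatic number at most $(1+o(1))t/\log t$, which is best possible up to a factor of two. More generally, for fixed $r$, a $K_r$-free graph with no strong immersion of $K_t$ has a subgraph of maximum degree at most $t-2$ whose chromatic number is smaller by only $O(t^{1-1/(7r)})$. It follows that the conjecture of Lescure and Meyniel holds for graphs of bounded clique number and sufficiently large chromatic number. The proof uses a tree-cut decomposition of adhesion $(1+o(1))t$.
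\end{abstract}

\section{Introduction}

All graphs in this article are finite and loopless. Parallel edges are allowed unless a graph is said to be simple. We study the coloring of graphs which exclude a complete graph under the following relation.

\begin{DEF}
A \emph{weak immersion} of $K_t$ in a graph $G$ consists of $t$ distinct \emph{branch vertices} and, for each two of them, a path joining them, such that these paths are pairwise edge-disjoint. The immersion is \emph{strong} if no branch vertex is an internal vertex of one of the paths.
\end{DEF}

Lescure and Meyniel \cite{LM} conjectured that every graph of chromatic number at least $t$ has a strong immersion of $K_t$. Abu-Khzam and Langston \cite{AL} made the same conjecture for weak immersions. We exclude only strong immersions, so our upper bounds apply to both relations.

A graph of maximum degree at most $t-2$ has no immersion of $K_t$. If such a graph is triangle-free, then it is $(1+o(1))t/\log t$-colorable by Molloy's sharpening \cite{M} of a theorem of Johansson, and $(\frac12-o(1))t/\log t$ colors may be needed \cite{B}. Do $O(t/\log t)$ colors suffice for all triangle-free graphs with no immersion of $K_t$? Brada\v{c}, Fox, Steiner, Sudakov, and Zhang observed that this strong form of the conjecture would follow from a positive answer to an open problem on degenerate graphs \cite[Problem 6.2]{BFSSZ}.

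We prove the bound unconditionally, and with Molloy's constant. It comes from a statement about all graphs. Let $a_t(G)$ be the largest chromatic number of a subgraph of $G$ with maximum degree at most $t-2$, and let $b_t(G)$ be the largest chromatic number of a subgraph with at most $t$ vertices. Our main result, Theorem \ref{thm:main}, is that every simple graph $G$ with no strong immersion of $K_t$ satisfies
\[
\chi(G)\le a_t(G)+O\bigl(t^{6/7}\,b_t(G)^{1/7}\log^4 t\bigr).
\]
When the clique number is bounded, the last term is smaller than $t$ by a power of $t$. For such graphs, excluding a $K_t$ immersion therefore has asymptotically the same effect on the chromatic number as bounding the degree by $t-2$. We also deduce the conjecture of Lescure and Meyniel for large $t$ and all graphs of clique number at most $\log t/(31\log\log t)$.

The proof is built on an idea of Wollan \cite{W}; see also DeVos et al.~\cite{DMMS}. If $t+1$ vertices are pairwise $t^2$-edge-connected, then Menger's theorem gives an immersion of a star with many parallel edges, and pairing up the edges at its center gives $K_t$. A graph with no weak immersion of $K_t$ thus breaks along cuts of order less than $t^2$ into a tree-cut decomposition with simple pieces. Cuts of that order are too large for our purpose, and we carry out the argument with cuts of order $(1+o(1))t$. A single vertex may then be unable to serve as the center of the star. We use in its place either a clique minor of the line graph or an expander. The absence of the first breaks each bag into pieces of polynomial size, and the absence of the second lets us color these pieces.

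Linear bounds for the conjectures go back to DeVos et al.~\cite{DDFMMS}. Dvo\v{r}\'ak and Yepremyan \cite{DY} proved that minimum degree $11t+7$ forces a strong immersion of $K_t$ in a simple graph, and Gauthier, Le, and Wollan \cite{GLW} proved that chromatic number $3.54t+4$ forces a weak one. Liu, Wang, and Yang \cite{LWY} found the asymptotically optimal degree condition when a fixed bipartite subgraph is forbidden. Graphs with no stable set of size three were recently settled by Dahlke \cite{Da} for weak immersions and by Deng and Wu \cite{DW} for strong ones. Closest to our method are the applications of tree-cut decompositions to improper coloring by van den Heuvel and Wood \cite{HW} and by Liu \cite{L}, who reduces clustered coloring to graphs of bounded degree, and the theorems of Marx and Wollan \cite{MW} and Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{DK} on strong immersions in highly edge-connected graphs.

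We end with some notation. For $X\subseteq V(G)$, we write $\delta_G(X)$, or $\delta(X)$, for the set of edges between $X$ and $V(G)\setminus X$. A set $X$ \emph{splits} $W$ if it contains some but not all vertices of $W$. We call $W\subseteq V(G)$ \emph{$d$-connected} in $G$ if $|\delta(X)|\ge d$ for every $X$ which splits $W$; this term always refers to edge cuts. Logarithms are natural unless a base is shown. Implied constants are absolute unless a subscript indicates otherwise.

\section{Fans and connectivity}

We begin by finding the legs of the star. They start at a few vertices of a $d$-connected set and spread out over the rest of it. We need an inequality for edge cuts.

\begin{LE}\label{lem:cuts}
Let $X_1,\dots,X_m\subseteq V(G)$. Let $P_i=X_i\setminus\bigcup_{j\ne i}X_j$, and let $L_j$ be the set of vertices which lie in $X_i$ for at least $j$ indices $i$. Then
\[
\sum_i|\delta(X_i)|\ge\sum_i|\delta(P_i)|+\sum_{j\ge3}|\delta(L_j)|.
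\]
\end{LE}
\begin{proof}
Consider an edge $uv$, and let $I=\{i:u\in X_i\}$ and $J=\{i:v\in X_i\}$, where $|I|\le|J|$. We may assume $I\ne J$. The edge contributes $|I\triangle J|$ to the left side. To the right side it contributes $\max(|J|,2)-\max(|I|,2)$, plus one for each of $I,J$ which is a singleton. If both are singletons, both contributions equal two. Otherwise the contribution to the right side is at most $|J|-|I|\le|I\triangle J|$.
\end{proof}

In the next lemma, paths of length zero are allowed and may be repeated.

\begin{LE}\label{lem:weakfan}
Let $d,s,\mu$ be positive integers with $\mu\le d$. Let $W$ be $d$-connected in $G$, with $\mu|W|\ge3ds$. Then there are a set $S\subseteq W$ of size $s$ and $ds$ edge-disjoint paths from $S$ to $W$ such that $d$ of them start at each vertex of $S$ and at most $\mu$ end at each vertex of $W$.
\end{LE}
\begin{proof}
For $S\subseteq W$ and $X\subseteq V(G)$, put
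\[
g_S(X)=|\delta(X)|+\mu|X\cap W|-d|X\cap S|.
\]
Add a source joined to each vertex of $S$ by $d$ parallel edges and a sink joined to each vertex of $W$ by $\mu$ parallel edges. By Menger's theorem, the required paths from $S$ exist if and only if $g_S(X)\ge0$ for all $X$. Choose a maximal $S$ with this property. The property passes to subsets, so assume for a contradiction that $|S|<s$. Then $\mu|W\setminus S|>2ds$.

By maximality, each vertex of $W\setminus S$ lies in a set $X$ with $g_S(X)<d$. Let $X_1,\dots,X_m$ be a minimal family of such sets covering $W\setminus S$. If $m=1$, then $g_S(X_1)>2ds-ds\ge d$, which is false. Thus $m\ge2$. In the notation of Lemma \ref{lem:cuts}, each $P_i$ meets $W$ by minimality, and hence each $P_i$ splits $W$. Since $\sum_i|X_i\cap Y|=\sum_{j\ge1}|L_j\cap Y|$ for every set $Y$, we obtain
\[
md>\sum_i g_S(X_i)\ge md+\sum_{j\ge3}g_S(L_j)+\mu|L_1\cap W|-2d|S|>md,
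\]
a contradiction.
\end{proof}

For a strong immersion, the paths must also avoid the other vertices of $S$. To arrange this, we first reduce the degrees in $W$ by an uncrossing argument of a standard kind.

\begin{LE}\label{lem:sparse}
If $W$ is $d$-connected in $G$, then $W$ is $d$-connected in a spanning subgraph in which the degrees of the vertices of $W$ sum to at most $3d|W|$.
\end{LE}
\begin{proof}
We may assume that $|W|\ge2$ and that $G$ is edge-minimal subject to $W$ being $d$-connected. Call $X$ \emph{tight} if it splits $W$ and $|\delta(X)|=d$. Every edge lies in $\delta(X)$ for a tight $X$, and complements of tight sets are tight. By submodularity,
\begin{equation}\label{eq:tight}
\text{if $X,Y$ are tight, $X\cap Y\cap W\ne\emptyset$, and $W\not\subseteq X\cup Y$, then $X\cup Y$ is tight.}
\end{equation}
For $w\in W$, let $\zM_w$ be the family of maximal tight sets not containing $w$. Every edge incident with $w$ lies in $\delta(X)$ for some $X\in\zM_w$. Fix $w_0\in W$. By \eqref{eq:tight}, at most one member of $\zM_w$ contains $w_0$. Let $\zM$ consist of the members of $\bigcup_w\zM_w$ which avoid $w_0$. An edge of $\delta(X)$ has only one end outside $X$, so the degree sum is at most $d|W|+d|\zM|$.

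Let $X\in\zM_w$ and $Y$ be distinct members of $\zM$ with a common vertex in $W$. By symmetry assume $Y\not\subseteq X$. As $X\cup Y$ is tight, the maximality of $X$ gives $w\in Y$. If $X\cap W\not\subseteq Y$, then by \eqref{eq:tight} the set $X\cup(V(G)\setminus Y)$ is tight. It avoids $w$ and contains $w_0$, contrary to the maximality of $X$. Hence $X\cap W$ is a proper subset of $Y\cap W$. The sets $X\cap W$ for $X\in\zM$ are therefore distinct and form a laminar family of non-empty sets. This gives $|\zM|\le2|W|$.
\end{proof}

\begin{DEF}
Let $S\subseteq W\subseteq V(G)$. An \emph{$(S,W)$-fan of order $l$ and load $\mu$} is a set of edge-disjoint paths from $S$ to $W\setminus S$, with no internal vertex in $S$, such that at least $l$ start at each vertex of $S$ and at most $\mu$ end at each vertex of $W\setminus S$.
\end{DEF}

\begin{LE}\label{lem:fan}
Let $0<\eps<1/2$, and let $d,s,\mu$ be positive integers with $\mu\le\eps d$. Let $W$ be $d$-connected in $G$, with $\mu|W|\ge150ds/\eps$. Then for some $S\subseteq W$ of size $s$ there is an $(S,W)$-fan of order $(1-2\eps)d$ and load $\mu$.
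\end{LE}
\begin{proof}
By Lemma \ref{lem:sparse}, we may assume that the set $W_0$ of vertices of $W$ with degree at most $6d$ has size at least $|W|/2$. Let $s_0=\lceil24s/\eps\rceil\le25s/\eps$. Lemma \ref{lem:weakfan} applied to $W_0$ gives a set $S_0\subseteq W_0$ of size $s_0$ and $ds_0$ paths. Each vertex of $S_0$ lies on at most $6d$ paths which start elsewhere.

Choose $S_1\subseteq S_0$ of size $2s$ uniformly at random. Call a path \emph{spoiled} if it starts in $S_1$ and contains another vertex of $S_1$. The expected number of spoiled paths is at most $6ds_0(2s/s_0)^2\le\eps ds$. Fix $S_1$ with at most this many. There is a set $S\subseteq S_1$ of $s$ vertices, each the start of at most $\eps d$ spoiled paths. Each is also the start of at most $\mu\le\eps d$ paths of length zero. The other paths starting in $S$ form the fan.
\end{proof}

\section{Hubs and large grids}\label{sec:hub}

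Throughout Sections \ref{sec:hub}--\ref{sec:bags}, we assume that $t$ exceeds a sufficiently large absolute constant, and that
\begin{equation}\label{eq:par}
t^{-1/7}\le\eps\le1/20,\qquad d=\lceil(1+10\eps)t\rceil.
\end{equation}
In particular $d\le2t$. Our first substitute for the center of the star is a clique minor in the line graph, a familiar device for edge-disjoint routing; see for example \cite{MW}.

\begin{DEF}
A \emph{hub of order $N$ rooted in $Z$} is a family of edge-disjoint connected subgraphs $B_1,\dots,B_N$, each with at least one edge, such that every two have a common vertex and each $B_i$ has a vertex $z_i\in Z$ which lies in no other member.
\end{DEF}

We use the following theorem to pair up the paths arriving at a hub.

\begin{theorem}[Robertson and Seymour {\cite[Section 5]{RS}}]\label{thm:RS}
Let $L$ be a graph with $2p$ distinct vertices called terminals, and fix the branch sets of a clique minor of order at least $3p$. Suppose that for every $Y\subseteq V(L)$ with $|Y|<2p$, every branch set disjoint from $Y$ lies in a component of $L-Y$ containing a terminal. Then for every pairing of the terminals there are $p$ vertex-disjoint paths joining the pairs.
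\end{theorem}

\begin{LE}\label{lem:hub}
If $Z$ is $d$-connected in $G$ and $G$ has a hub of order $t^5$ rooted in $Z$, then $G$ has a strong immersion of $K_t$.
\end{LE}
\begin{proof}
Let $W$ be the set of the vertices $z_i$, let $k=t^2$, and let $p=\binom t2$. Replace each edge of $G$ by $k$ parallel edges, so that $W$ is $kd$-connected. As $t^5\ge150kdt/\eps$, Lemma \ref{lem:fan} applies with $s=t$ and $\mu=1$. Note that $(1-2\eps)d\ge t-1$. Returning to $G$, we obtain a set $S\subseteq W$ of size $t$ and $k(t-1)$ paths from each vertex of $S$. These $2pk$ paths have distinct last vertices in $W\setminus S$, have no internal vertex in $S$, and use each edge at most $k$ times.

Define a graph $L$ whose vertices are the edges of $G$ and a terminal $x_{uv}$ for each ordered pair of distinct $u,v\in S$. Two edges of $G$ are adjacent in $L$ if they have a common end outside $S$, and $x_{uv}$ is adjacent to all edges incident with $u$. If $z_i\notin S$, then $B_i$ is disjoint from $S$. The sets $E(B_i)$ with $z_i\notin S$ are thus the branch sets of a clique minor in $L$ of order $t^5-t\ge3p$.

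Assign $k$ of the paths starting at $u$ to each terminal $x_{uv}$. A path ending at $z_i$ then gives a path in $L$ from its terminal to a vertex in or adjacent to $E(B_i)$. We associate this branch set with the path. Different paths have different branch sets, and each vertex of $L$ is on at most $k$ of the paths.

Let $Y\subseteq V(L)$ with $|Y|<2p$. The number of paths which meet $Y$, or whose branch set meets $Y$, is at most $(k+1)(2p-1)<2pk$. Hence some branch set disjoint from $Y$ is connected to a terminal in $L-Y$. Since the branch sets are pairwise adjacent, so is every branch set disjoint from $Y$.

By Theorem \ref{thm:RS}, there are disjoint paths in $L$ joining $x_{uv}$ to $x_{vu}$ for all pairs $\{u,v\}$. The interior of such a path is a sequence of edges of $G$, the first incident with $u$ and the last with $v$, in which consecutive edges have a common end outside $S$. These edges contain a $u$--$v$ path with no internal vertex in $S$. This gives the immersion.
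\end{proof}

To find hubs we use three known results. First, there is a constant $c$ such that for all $m\ge2$, tree-width at least $m^c$ forces an $m\times m$ grid minor \cite{CC}. Second, average degree at least a constant times $N\sqrt{\log N}$ forces a $K_N$ minor in a simple graph \cite{K,T}. The third is the following.

\begin{theorem}[Alon, Ding, Oporowski, and Vertigan \cite{ADOV}]\label{thm:ADOV}
Let $w,\Delta$ be positive integers. The vertices of a graph of tree-width at most $w$ and maximum degree at most $\Delta$ can be partitioned into two sets, each inducing a subgraph whose components have at most $24w\Delta$ vertices.
\end{theorem}

\begin{LE}\label{lem:poly}
There is an absolute constant $c_0$ with the following property. If $G$ is a simple graph with no strong immersion of $K_t$ and $Z$ is $d$-connected in $G$, then $Z$ can be partitioned into four sets, each inducing a subgraph whose components have at most $t^{c_0}$ vertices.
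\end{LE}
\begin{proof}
Let $D=t^5$. The edges of a star with $D$ leaves in $Z$ form a hub, so $G[Z]$ has maximum degree less than $D$ by Lemma \ref{lem:hub}. Let $F$ consist of a spanning tree of each component of $G[Z]$, and let $H=G[Z]-E(F)$. It suffices to show that $H$ has tree-width $t^{O(1)}$. We can then apply Theorem \ref{thm:ADOV} to $H$ and refine the partition by a proper $2$-coloring of $F$.

Put $N=3D$, $h=N^2$, and $m=3Dh^2$, and suppose that $H$ has an $m\times m$ grid minor. Its rows give $m$ disjoint connected subgraphs of $H$, and so do its columns. Mark one vertex in each of the $m^2$ branch sets. All marked vertices lie in one tree of $F$. Root this tree, and repeatedly remove a lowest vertex together with its remaining descendants, subject to the removed subtree having at least $h^2$ marked vertices. Each removed subtree has at most $1+D(h^2-1)\le Dh^2$ marked vertices. We therefore obtain at least $m^2/(Dh^2)-1\ge2m$ disjoint subtrees. Each meets at least $h$ rows or at least $h$ columns, so we may assume that $m$ of them each meet at least $h$ rows.

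The intersection graph of these $m$ subtrees and the $m$ rows has average degree at least $N^2$, and hence has a $K_N$ minor. Taking the union of the rows and subtrees in each branch set gives edge-disjoint connected subgraphs $B_1,\dots,B_N$ of $G[Z]$. Each has an edge, every two have a common vertex, and every vertex lies in at most two of them. Pick any $z_i\in V(B_i)$ for each $i$. There are at most $N$ pairs $(i,j)$ with $i\ne j$ and $z_i\in V(B_j)$. By Tur\'an's theorem, some $N/3=t^5$ indices contain no such pair. They give a hub rooted in $Z$, contrary to Lemma \ref{lem:hub}. Thus $H$ has tree-width less than $m^c=t^{O(1)}$.
\end{proof}

\section{Expanders in highly connected sets}

The pieces given by Lemma \ref{lem:poly} are still much larger than $t$. Our second substitute for the center of the star needs only slightly more than $t$ vertices.

\begin{DEF}
A graph $H$ is a \emph{$\varphi$-expander} if $|\delta_H(X)|\ge\varphi|X|$ for all $X\subseteq V(H)$ with $|X|\le|V(H)|/2$.
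\end{DEF}

The next lemma is a version of the well-known pruning argument for expanders.

\begin{LE}\label{lem:prune}
Let $R$ be a $\varphi$-expander with $n\ge2$ vertices and maximum degree at most $\Delta$. Let $F\subseteq E(R)$ with $|F|<\varphi n/10$. Then there is a set $U$ of at most $2|F|/\varphi$ vertices such that any two vertices outside $U$ are joined in $R-F$ by a path of length at most $8(\Delta/\varphi)\log n$.
\end{LE}
\begin{proof}
Choose $U$ maximal subject to $|U|\le n/2$ and $|\delta_{R-F}(U)|\le\varphi|U|/2$. Since $|\delta_R(U)|\ge\varphi|U|$, we have $|U|\le2|F|/\varphi$.

We claim that $R'=(R-F)-U$ is a $\varphi/2$-expander. Suppose $X$ violates this. Then $|\delta_{R-F}(U\cup X)|\le\varphi|U\cup X|/2$, and so $n/2<|U\cup X|\le(n+|U|)/2$. Applying the expansion of $R$ to the complement of $U\cup X$ gives
\[
\varphi(n-|U|)/2\le|F|+\varphi(n+|U|)/4.
\]
Hence $\varphi n\le4|F|+3\varphi|U|\le10|F|$, a contradiction.

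A ball in $R'$ therefore grows by a factor of at least $1+\varphi/(2\Delta)\ge e^{\varphi/(4\Delta)}$ at each step until it contains more than half of $V(R')$. Thus any two balls of radius $4(\Delta/\varphi)\log n$ meet.
\end{proof}

We reserve a random part of an expander for routing and find the fan in the rest of the graph. Random edge splitting is used for a similar purpose by Rao and Zhou \cite{RZ}.

\begin{LE}\label{lem:expander}
Let $H$ be a subgraph of $G$ such that $V(H)$ is $d$-connected in $G$. Suppose that $H$ is an $\eps t$-expander of maximum degree at most $48t$ with $n$ vertices, where
\[
\eps^{-6}t\log^3t\le n\le t^{c_0}.
\]
Then $G$ has a strong immersion of $K_t$.
\end{LE}
\begin{proof}
Let $W=V(H)$. Form a spanning subgraph $R$ of $H$ by keeping each edge independently with probability $\eps$. For $X\subseteq W$ with $|X|\le n/2$, the mean of $|\delta_R(X)|$ is at least $\eps^2t|X|\ge t^{5/7}|X|$. By the Chernoff bound,
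\begin{equation}\label{eq:sample}
\tfrac12\eps|\delta_H(X)|\le|\delta_R(X)|\le2\eps|\delta_H(X)|
\end{equation}
fails with probability at most $2\exp(-t^{5/7}|X|/8)$. There are at most $t^{c_0j}$ sets of size $j$, so we may fix $R$ satisfying \eqref{eq:sample} for all $X\subseteq W$. Then $R$ is a $\varphi$-expander with $\varphi=\eps^2t/2$, and its maximum degree is at most $\Delta=96\eps t$. Let $\ell=8(\Delta/\varphi)\log n=O(\eps^{-1}\log t)$.

By \eqref{eq:sample}, $R$ contains at most a fraction $2\eps$ of any edge cut of $G$. Hence $W$ is $\lceil(1-2\eps)d\rceil$-connected in $G-E(R)$. Put
\[
s=t+\lceil\eps t\rceil\le2t,\qquad\mu=\lfloor\eps^5t/\log^2t\rfloor\ge1.
\]
We have $\mu n\ge\frac12\eps^{-1}t^2\log t\ge150ds/\eps$. Lemma \ref{lem:fan} gives a set $S\subseteq W$ of size $s$ and an $(S,W)$-fan in $G-E(R)$ of load $\mu$ and order $(1-2\eps)^2d\ge(1+4\eps)t$.

A \emph{link} between distinct $u,v\in S$ consists of a fan path from $u$, a fan path from $v$, and a path of length at most $\ell$ in $R-S$ joining their last vertices. Choose a maximal set of edge-disjoint links with at most one link for each pair. Let $F$ be the set of edges of $R$ which are in a chosen link or incident with $S$. Then
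\[
|F|\le s^2\ell+s\Delta=O(\eps^{-1}t^2\log t),
\]
whereas $\varphi n\ge\frac12\eps^{-4}t^2\log^3t$. So Lemma \ref{lem:prune} applies and gives a set $U$ of size $O(\eps^{-3}t\log t)$. The number of fan paths ending in $U$ is at most
\[
\mu|U|=O(\eps^2t^2/\log t)\le\eps^2t^2.
\]
Thus at most $\eps t$ vertices of $S$ are the start of more than $\eps t$ such paths. Let $S'$ consist of $t$ of the other vertices of $S$.

The chosen links use at most $s-1\le(1+\eps)t$ fan paths from any vertex. Every vertex of $S'$ therefore has an unused fan path ending outside $U$. The last vertices of two such paths are joined in $R-F$ by a path of length at most $\ell$, and this path avoids $S$ by the definition of $F$. By maximality, every two vertices of $S'$ already have a chosen link. Each link contains a path between its ends with no internal vertex in $S$, so $S'$ is the set of branch vertices of a strong immersion of $K_t$.
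\end{proof}

\section{Coloring the pieces}\label{sec:bags}

In this section, $G$ is a simple graph with no strong immersion of $K_t$, and in addition to \eqref{eq:par} we assume that $b:=b_t(G)\le\eps^7t$. By the theorem of Dvo\v{r}\'ak and Yepremyan quoted in the introduction, $G$ is $(11t+6)$-degenerate. We will color graphs of polynomial size by repeatedly removing large stable sets.

\begin{LE}\label{lem:stable}
Let $H$ be a simple graph with $n\ge1$ vertices.
\begin{enumerate}
\item If $V(H)$ is partitioned into parts which induce $k$-colorable subgraphs, and at most $fn$ edges join different parts, then $H$ has a stable set of size at least $n/(2k+4f)$.
\item If every induced subgraph $H'$ has a stable set of size at least $|V(H')|/q$, then $\chi(H)\le1+q\log n$.
\end{enumerate}
\end{LE}
\begin{proof}
For the first statement, independently choose one of the $k$ color classes in each part. Then keep each chosen vertex independently with probability $k/(k+2f)$. The expected number of kept vertices is $n/(k+2f)$. The expected number of edges among them is at most $fn/(k+2f)^2$, which is at most half as large. Delete one end of each such edge. For the second statement, at most $ne^{-j/q}$ vertices remain after $j$ maximum stable sets have been removed in turn.
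\end{proof}

\begin{LE}\label{lem:bag}
If $Z$ is $d$-connected in $G$, then $\chi(G[Z])=O(\eps t\log^4t)$.
\end{LE}
\begin{proof}
By Lemmas \ref{lem:poly} and \ref{lem:stable}, it suffices to show that every induced subgraph of $G[Z]$ with $n\le t^{c_0}$ vertices has a stable set of size $\Omega(n/(\eps t\log^3t))$. Such a subgraph has at most $12tn$ edges. It therefore has an induced subgraph $H$ with at least $n/2$ vertices and maximum degree at most $48t$.

Start with the partition of $V(H)$ into one part. Whenever a part $Y$ does not induce an $\eps t$-expander, choose $X\subseteq Y$ with $|X|\le|Y|/2$ and $|\delta_{H[Y]}(X)|<\eps t|X|$. Replace $Y$ by $X$ and $Y\setminus X$, and charge $\eps t$ to each vertex of $X$. A vertex is charged at most $\log_2n$ times. At the end, $O(\eps t\log t)\,|V(H)|$ edges join different parts.

By Lemma \ref{lem:expander}, each final part has fewer than $\eps^{-6}t\log^3t$ vertices. Dividing it into sets of size at most $t$, we can color it with $b\lceil\eps^{-6}\log^3t\rceil=O(\eps t\log^3t)$ colors. The first statement of Lemma \ref{lem:stable} gives the stable set.
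\end{proof}

A second kind of piece will arise along the cuts of the decomposition.

\begin{LE}\label{lem:thin}
Let $J$ be a subgraph of $G$ with maximum degree less than $d$ which has a tree decomposition with all bags of size less than $d$. Then $\chi(J)=O(b\log t)$.
\end{LE}
\begin{proof}
By Theorem \ref{thm:ADOV} and Lemma \ref{lem:stable}, it suffices to find a stable set of size $n/(8b)$ in each $n$-vertex induced subgraph of $J$. Take such a subgraph and root its tree decomposition. While more than $2d$ vertices remain, choose a lowest node such that the bags at or below it contain more than $2d$ remaining vertices. Remove all these vertices, discarding those in the bag of the chosen node and saving the others. At the end, save all remaining vertices.

At least $n/2$ vertices are saved. The vertices saved in one step have no neighbors among those remaining after that step, and they induce components with at most $2d\le4t$ vertices. The saved vertices therefore induce a $4b$-colorable graph.
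\end{proof}

\section{A coloring theorem for strong immersions}

We now assemble the pieces, using the decompositions introduced in \cite{W}.

\begin{DEF}
A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and disjoint sets $Z_x$, $x\in V(T)$, called \emph{bags}, with union $V(G)$. We take $T$ to be rooted, and write $Y_x$ for the union of the bags of $x$ and its descendants. The \emph{adhesion} is the maximum of $|\delta(Y_x)|$ over $x\in V(T)$.
\end{DEF}

For every $d\ge1$, every graph has a tree-cut decomposition of adhesion less than $d$ in which each bag is $d$-connected. Indeed, take a Gomory--Hu tree \cite{GH}, that is, a tree on $V(G)$ in which each edge $uv$ defines a minimum $u$--$v$ edge cut of $G$. Then contract the tree edges whose cuts have size at least $d$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every $t\ge2$, every simple graph $G$ with no strong immersion of $K_t$ satisfies
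\[
\chi(G)\le a_t(G)+C\,t^{6/7}\,b_t(G)^{1/7}\log^4t.
\]
\end{theorem}
\begin{proof}
We may assume that $G$ has a vertex. Let $b=b_t(G)$ and $\eps=(b/t)^{1/7}\ge t^{-1/7}$. We must show that $\chi(G)\le a_t(G)+O(\eps t\log^4t)$. Since $\chi(G)\le11t+7$ by \cite{DY}, we may assume that $t$ is large and $\eps\le1/20$. Define $d$ by \eqref{eq:par}, and fix a tree-cut decomposition of adhesion less than $d$ with $d$-connected bags.

For $x\in V(T)$, let $\partial_x$ be the set of vertices of $Y_x$ with a neighbor outside $Y_x$. Each vertex of $\partial_x$ accounts for its own edge of $\delta(Y_x)$. Hence $|\partial_x|<d$, and
\begin{equation}\label{eq:degree}
\text{every $u\in\partial_x$ has fewer than $d$ neighbors in $\partial_x\cup(V(G)\setminus Y_x)$.}
\end{equation}

Call a vertex \emph{inner} if it lies in no $\partial_x$. If $u$ is not inner, then the nodes $x$ with $u\in\partial_x$ form a path of $T$ running upward from the node whose bag contains $u$. Let $\tau(u)$ be the top node of this path; it is not the root. The \emph{exits} of $u$ are the edges from $u$ to $V(G)\setminus Y_{\tau(u)}$. Call $u$ \emph{heavy} if it has at least $1/\eps$ exits, and \emph{light} otherwise. We color the inner, light, and heavy vertices with disjoint sets of colors.

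\begin{claim}
The inner vertices can be colored with $O(\eps t\log^4t)$ colors.
\end{claim}
\begin{proof}
If inner vertices $u\in Z_x$ and $v\in Z_y$ are adjacent, then $v\in Y_x$ and $u\in Y_y$, so $x=y$. Now apply Lemma \ref{lem:bag} to each bag.
\end{proof}

\begin{claim}
The light vertices can be colored with $O(\eps t\log t)$ colors.
\end{claim}
\begin{proof}
Consider the subgraph induced by the light vertices. The edges which are exits of one of their ends can be oriented with all out-degrees less than $1/\eps$. They therefore form a graph of chromatic number at most $2/\eps+1$. Let $J$ be the graph on the light vertices formed by the other edges.

Let $uv\in E(J)$. Both ends lie in $Y_{\tau(u)}\cap Y_{\tau(v)}$, so we may assume that $\tau(v)$ is equal to or below $\tau(u)$. Then $u,v\in\partial_{\tau(v)}$. Consequently, the sets $\partial_x\cap V(J)$ form a tree decomposition of $J$.

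Next let $u\in V(J)\cap Z_x$, so that $u\in\partial_x$, and let $v\in Y_x$ be a neighbor of $u$ in $J$. As $u\in Y_{\tau(v)}$, the node $x$ is equal to or below $\tau(v)$, and so $v\in\partial_x$. By \eqref{eq:degree}, $J$ has maximum degree less than $d$.

Lemma \ref{lem:thin} gives $\chi(J)=O(b\log t)$. The product of the two colorings uses $O(\eps^{-1}b\log t)=O(\eps^6t\log t)$ colors.
\end{proof}

\begin{claim}
The heavy vertices can be colored with $a_t(G)+O(\eps t)$ colors.
\end{claim}
\begin{proof}
Let $A_x$ be the set of heavy vertices $u$ such that $\tau(u)$ is a child of $x$. These sets partition the heavy vertices. If $u,v\in A_x$ and $v\in Y_{\tau(u)}$, then $\tau(v)=\tau(u)$, and so $v\in\partial_{\tau(u)}$. By \eqref{eq:degree}, $G[A_x]$ has maximum degree at most $d-1$. Lov\'asz \cite{Lo} showed that a graph of maximum degree at most $d_1+d_2+1$ can be partitioned into two induced subgraphs of maximum degrees at most $d_1$ and $d_2$. Taking $d_1=t-2$ and $d_2=d-t$, we get
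\[
\chi(G[A_x])\le a_t(G)+d-t+1.
\]

Suppose $u\in A_x$ and $v\in A_y$ are adjacent, with $x\ne y$. Since $u\in Y_x\setminus\partial_x$ and $v\in Y_y\setminus\partial_y$, both vertices lie in $Y_x\cap Y_y$. We may thus assume that $x$ is a proper ancestor of $y$. As $u\in Y_y$, the node $y$ is equal to or below the child $\tau(u)$ of $x$. Hence $u\in\partial_y$.

Color the sets $A_y$ in order of distance from the root. When we reach $A_y$, all its previously colored neighbors are heavy vertices of $\partial_y$. There are fewer than $\eps d$ such vertices, because all their exits belong to $\delta(Y_y)$. We color $G[A_y]$ avoiding their colors altogether. In total, $a_t(G)+d-t+1+\lfloor\eps d\rfloor$ colors suffice.
\end{proof}

Adding the three bounds proves the theorem.
\end{proof}

To apply Theorem \ref{thm:main}, we bound $b_t(G)$ by Ramsey's theorem. A $K_r$-free graph with $n\ge1$ vertices and stability number $\alpha$ satisfies $n<\binom{r+\alpha-1}{r-1}\le(2\alpha)^{r-1}$. By the second statement of Lemma \ref{lem:stable}, every $K_r$-free graph $G$ has
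\begin{equation}\label{eq:ramsey}
b_t(G)\le1+2t^{1-1/(r-1)}\log t.
\end{equation}

\begin{theorem}\label{thm:Kr}
Let $r\ge3$, and let $G$ be a simple $K_r$-free graph with no strong immersion of $K_t$. Then
\[
\chi(G)\le a_t(G)+O_r\bigl(t^{1-1/(7r)}\bigr).
\]
In particular, if $G$ is triangle-free, then $\chi(G)\le(1+o(1))t/\log t$ as $t\to\infty$.
\end{theorem}
\begin{proof}
By \eqref{eq:ramsey}, the error term in Theorem \ref{thm:main} is $O(t^{1-1/(7(r-1))}\log^5t)$. This gives the first statement. The second follows because triangle-free graphs of maximum degree at most $\Delta$ are $(1+o(1))\Delta/\log\Delta$-colorable \cite{M}.
\end{proof}

Fix a simple graph $F$ containing a cycle. There are graphs of arbitrarily large girth with maximum degree at most $t-2$ and chromatic number at least $(\frac12-o(1))t/\log t$ \cite{B}. So Theorem \ref{thm:Kr} shows that, among simple $F$-free graphs, the largest chromatic number with no strong immersion of $K_t$ is asymptotically equal to the largest chromatic number with maximum degree at most $t-2$. The latter is $O_F(t\log\log t/\log t)$ by \cite{M}, and a recent preprint \cite{O} improves this to $O_F(t/\log t)$.

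We finish with the consequence for the conjecture of Lescure and Meyniel.

\begin{theorem}\label{thm:LM}
Let $t$ be sufficiently large, and let $G$ be a simple graph with $\chi(G)\ge t$. If $b_t(G)\le t/\log^{29}t$, then $G$ has a strong immersion of $K_t$. In particular, this holds if the clique number of $G$ is at most $\log t/(31\log\log t)$.
\end{theorem}
\begin{proof}
Suppose there is no such immersion. Then the clique number of $G$ is less than $t$, and hence at most $b_t(G)=o(t)$. Reed \cite{R} proved that, for an absolute constant $\gamma>0$, every graph with maximum degree $\Delta$ and clique number $\omega$ is $\lceil(1-\gamma)(\Delta+1)+\gamma\omega\rceil$-colorable. Thus $a_t(G)\le(1-\gamma+o(1))t$. The error term in Theorem \ref{thm:main} is $O(t/\log^{1/7}t)$, so $\chi(G)<t$, a contradiction. The last statement follows from \eqref{eq:ramsey}, which gives $b_t(G)\le1+2t/\log^{30}t$.
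\end{proof}

Theorem \ref{thm:Kr} has no analog for list coloring. The graph $K_{t-2,n}$ has no immersion of $K_t$, and its list chromatic number is $t-1$ for large $n$. The bound $O(t/\log t)$ also fails for excluded minors, as there are triangle-free graphs of tree-width $w$ and chromatic number $\lceil(w+3)/2\rceil$ \cite{DKa}.

We have not optimized the exponents in Theorem \ref{thm:main}. The theorem gives no information when $b_t(G)$ is comparable to $t$, so it does not settle the full conjecture of Lescure and Meyniel. It also does not answer the problem on general degenerate graphs in \cite{BFSSZ}. Removing the logarithmic factor would show that every counterexample to the conjecture has a subgraph with at most $t$ vertices and chromatic number $\Omega(t)$.

\end{document}
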